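\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title{Tur\'an numbers of two-sided trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-sided tree is the $r$-uniform hypergraph obtained from a tree by blowing up each vertex of one color class to a set of $r-1$ vertices. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete found its Tur\'an number asymptotically when the blown-up class is at least as large as the other class, and left the opposite case open. We determine the asymptotics for every tree and every $r\ge 3$. The bound is attained either by a blown-up design, or by a blown-up design together with a bounded number of vertices of very large degree.
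\end{abstract}

\section{Background}

The extremal theory of trees begins with the following bound for paths.

\begin{theorem}[Erd\H{o}s, Gallai~\cite{EG}]
A graph on $n$ vertices with more than $\frac{(k-1)n}{2}$ edges contains a path with $k$ edges.
\end{theorem}

The Erd\H{o}s--S\'os conjecture asserts that the path may be replaced by an arbitrary tree with $k$ edges. It was proved in 2026 by an argument due to GPT-6 Astra; see Wood~\cite{Wood} for an exposition. Trees can be turned into hypergraphs in several ways, and this paper concerns the one given by blowing up vertices.

For an $r$-uniform hypergraph $\T$, the \emph{Tur\'an number} $\ex_r(n,\T)$ is the largest number $e(\h)$ of hyperedges in an $r$-uniform hypergraph $\h$ on $n$ vertices with no copy of $\T$. In all asymptotic statements, $r$ and $\T$ are fixed and $n\to\infty$. Throughout, $T$ is a tree with at least one edge and with color classes $U$ and $V$, and we put
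\[
s=|U|,\qquad t=|V|,\qquad \sigma=\min\{s,t\}.
\]

\begin{definition}
The \emph{$(a,b)$-blowup} $T(a,b)$ is obtained by replacing the vertices of $U$ by $a$-sets and the vertices of $V$ by $b$-sets, all pairwise disjoint. Each edge $uv$ becomes the union of the sets replacing $u$ and $v$. Following the terminology of~\cite{GSTZ}, we call $T(r-1,1)$ a \emph{two-sided tree}.
\end{definition}

Let $r=a+b$. The $r$-sets meeting a fixed set of $\sigma-1$ vertices in exactly one vertex contain no copy of $T(a,b)$. This is the \emph{crosscut construction} of Frankl and F\"uredi~\cite{FF}, and it has $(\sigma-1+o(1))\binom{n}{r-1}$ hyperedges. It is known to be asymptotically optimal for linear trees, by results of F\"uredi~\cite{Fur} and of Kostochka, Mubayi and Verstra\"ete~\cite{KMV}. F\"uredi and Jiang~\cite{FJ} proved the same for hypergraph trees with two vertices of degree one in every hyperedge. For blowups, the main result is the following.

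\begin{theorem}[F\"uredi, Jiang, Kostochka, Mubayi, Verstra\"ete~\cite{FJKMV}]\label{known}
If $a>b\ge 1$, $r=a+b$ and $s,t\ge 2$, then
\[
\ex_r(n,T(a,b))\le (t-1+o(1))\binom{n}{r-1}.
\]
\end{theorem}

This matches the crosscut construction when $t\le s$. The same authors conjectured that the crosscut construction is asymptotically optimal whenever $a,b\ge2$, and F\"uredi and Kostochka~\cite{FK} proved bounds of this type for blowups of trees of diameter four. The case $a=r-1$ is excluded from that conjecture, because designs can then be denser than the crosscut construction. It is raised separately in the concluding remarks of~\cite{FJKMV}, and it is the only case when $r=3$.

One more upper bound is available. The hypergraph $T(r-1,1)$ lies in a tight tree on the same vertex set (see~\cite{FJ}), so the recent proof of Kalai's conjecture~\cite{MV} gives
\begin{equation}\label{kalai}
\ex_r(n,T(r-1,1))\le \frac{t-1+(r-1)(s-1)}{r}\binom{n}{r-1}.
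\end{equation}
For $t>s$, this is the best general upper bound that we know of.

In this paper we solve the case $a=r-1$ asymptotically for all trees. Our approach comes from the work of Gy\H{o}ri, Salia, Tompkins and Zamora~\cite{GSTZ} on Berge trees. They prune an incidence graph rather than the hypergraph itself, so that a hyperedge can lose some of its incidences and keep the others. Greedy embedding is then obstructed only by small clusters, and a weighted count shows that the clusters carry no more than their share of the hyperedges. We apply this scheme to the incidence graph of vertices and $(r-1)$-sets. The additional difficulty is that clusters now interact with vertices of very large degree, and they may do so differently in different parts of the hypergraph.

\section{Main Results}

The answer depends on how finely $T$ can be cut by a small independent set.

\begin{definition}
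For an independent set $W$ of $T$, let $b(W)$ be the largest number of vertices of $V$ in a component of $T-W$. Define
\[
\rho=\rho(T)=\min\{\,b(W)-1 : W \text{ is independent in } T \text{ and } |W|\le\sigma-1\,\}.
\]
\end{definition}

\begin{theorem}\label{main}
For every $r\ge3$ and every tree $T$,
\[
\ex_r(n,T(r-1,1))=\left(\max\left\{\frac{t-1}{r},\ \sigma-1+\frac{\rho}{r}\right\}+o(1)\right)\binom{n}{r-1}.
\]
\end{theorem}

\begin{remark}
If $t\le s$, then $\rho=0$, and we recover the case $b=1$ of Theorem~\ref{known}. If $t>s$ and $\delta$ is the smallest degree of a vertex of $U$, then $\rho\in\{\delta-2,\delta-1\}$ by Claim~\ref{rho} below. In this range the coefficient in Theorem~\ref{main} is strictly smaller than the one in~\eqref{kalai}, unless $s=1$ or $\rho=t-s$.
\end{remark}

We next describe the hypergraphs which attain the bound. A theorem of R\"odl~\cite{Rodl} provides an $r$-uniform hypergraph on $q$ vertices with $(\frac1r-o(1))\binom{q}{r-1}$ hyperedges in which every $(r-1)$-set lies in at most one hyperedge. We call it a \emph{packing}.

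\begin{definition}
Let $h,d\ge0$ be integers. The $n$-vertex hypergraph $\h(h,d)$ has a set $Z$ of $h$ special vertices, and it contains all $r$-sets with exactly one vertex in $Z$. If $d\ge1$, we also place $\lfloor (n-h)/d\rfloor$ disjoint $d$-sets, called \emph{clusters}, outside $Z$, and take a packing whose vertices are the clusters. For each hyperedge of the packing, we add all $r$-sets with one vertex in each of its $r$ clusters.
\end{definition}

The hypergraph $\h(h,d)$ has $(h+\frac dr+o(1))\binom{n}{r-1}$ hyperedges. The two terms in Theorem~\ref{main} come from $\h(0,t-1)$ and $\h(\sigma-1,\rho)$.

\begin{remark}
Special vertices and clusters may be needed at the same time. Let $T$ consist of a vertex of $V$ with $s\ge2$ neighbors, each of which carries $\lambda\ge1$ leaves. Then $t=s\lambda+1$ and $\rho=\lambda-1$. For $r=s=3$ and $\lambda=2$ the coefficient is $7/3$, while the crosscut construction and $\h(0,t-1)$ both give $2$.
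\end{remark}

Theorem~\ref{main} also shows exactly when the crosscut construction is best. In particular, it gives the case of the path conjecture in~\cite{FJKMV} where the ends of the path are single vertices.

\begin{corollary}\label{cor}
Let $r\ge3$. The crosscut construction is asymptotically optimal for $T(r-1,1)$ if and only if $\rho=0$ and $t-1\le r(\sigma-1)$. If $T$ is a path with $2k\ge4$ edges whose ends are in $V$, then
\[
\ex_r(n,T(r-1,1))=(k-1+o(1))\binom{n}{r-1}.
\]
\end{corollary}

\section{Proofs of the main results}

Fix $r\ge3$ and $T$. Write $\T=T(r-1,1)$, let $p$ be the number of vertices of $\T$, and put
\[
c=\max\left\{\frac{t-1}{r},\ \sigma-1+\frac{\rho}{r}\right\}.
\]
We first collect the facts about trees that we need.

\begin{definition}
The \emph{mass} of $u\in U$ is $m(u)=d_T(u)-1$. The mass $m(K)$ of a subtree $K$ is the total mass of its vertices in $U$. For an independent set $W$, let $M(W)$ be the largest mass of a component of $T-W$. A set $P\subseteq U$ is \emph{linked} if the edges of $T$ meeting $P$ form a connected graph.
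\end{definition}

Since $T$ has $s+t-1$ edges, $m(T)=t-1$. A subtree $K$ with $s'$ vertices in $U$ and $t'$ vertices in $V$ has $s'+t'-1\le m(K)+s'$ edges. Hence
\begin{equation}\label{mass}
b(W)\le M(W)+1 .
\end{equation}
We use the standard fact that every subtree $K$ has a \emph{centroid}, that is, a vertex $x$ such that each component of $K-x$ has mass at most $m(K)/2$.

List $U$ as $u_1,\dots,u_s$ so that the masses $m_i=m(u_i)$ satisfy $m_1\ge\dots\ge m_s$. Put
\[
U_k=\{u_1,\dots,u_k\},\qquad R_k=m_{k+1}+\dots+m_s,
\]
and note that $M(U_k)\le R_k$. In Claims~\ref{rho}--\ref{linked} we assume $t>s$. Thus $\sigma=s$, and we have $c\ge s-1$ and $rc\ge t-1$.

\begin{claim}\label{rho}
We have $m_s-1\le\rho\le m_s$.
\end{claim}

\begin{proof}
The upper bound follows from $b(U_{s-1})=m_s+1$. For the lower bound, let $W$ be independent with $|W|\le s-1$, and put $U'=U\setminus W$. Then $|U'|\ge|W\cap V|+1$. The edges between $U'$ and $W\cap V$ form a forest, so there are at most $2|U'|-2$ of them. Some $u\in U'$ therefore has at most one neighbor in $W$, and so $b(W)\ge d_T(u)-1\ge m_s$.
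\end{proof}

\begin{claim}\label{flat}
If $0\le k\le s-2$, then $M(U_k)\le r(c-k)$.
\end{claim}

\begin{proof}
If $k=0$ or $m_k\ge r$, then $R_k\le t-1-rk\le r(c-k)$. Otherwise $m_i\le r-1$ for all $i>k$. Since $s-1-k\ge1$, Claim~\ref{rho} gives
\[
R_k\le m_s+(r-1)(s-1-k)\le \rho+r(s-1-k)\le r(c-k).\qedhere
\]
\end{proof}

The next two claims replace the factor $r$ by $r-1$, at the price of deleting more vertices.

\begin{claim}\label{steep}
If $1\le g\le s-2$, then there is an independent set $W$ with $|W|\le g+1$, $|W\cap V|\le1$ and $M(W)\le(r-1)(c-g)$.
\end{claim}

\begin{proof}
If $m_{g+1}\le r-1$, then $R_{g+1}\le(r-1)(s-1-g)\le(r-1)(c-g)$, and we take $W=U_{g+1}$. So assume that $m_1,\dots,m_{g+1}\ge r$, and put $E=r(c-g)$. We have
\begin{equation}\label{excess}
E\ge t-1-rg=R_g+\sum_{i=1}^{g}(m_i-r),
\end{equation}
and every term of the sum is non-negative. If $E\le r^2$, then $R_{g+1}\le E-r\le\frac{r-1}{r}E$, and we again take $W=U_{g+1}$.

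Now let $E>r^2\ge3r$. As $\frac23\le\frac{r-1}{r}$, it suffices to achieve $M(W)\le\frac23E$. If $U_g$ does not do so, then $T-U_g$ has a component $K$ with $\frac23E<m(K)\le E$. The other components have total mass $R_g-m(K)<\frac13E$. Let $x$ be a centroid of $K$. If $U_g\cup\{x\}$ is independent, then this set works.

Otherwise $x\in V$, and we take $W=(U_g\setminus N_T(x))\cup\{x\}$. Since $T$ has no cycle, a neighbor of $x$ in $U_g$ has no other neighbor in $K$. Hence each component of $T-W$ meeting $K$ is a component of $K-x$, and has mass at most $E/2$. Every other component of $T-W$ contains at most one vertex of $U_g$, because two such vertices would both be neighbors of $x$. If it contains none, its mass is less than $\frac13E$. If it contains $u_i$, then by~\eqref{excess} its mass is at most
\[
m_i+R_g-m(K)\le E+r-\tfrac23E\le\tfrac23E.\qedhere
\]
\end{proof}

\begin{claim}\label{linked}
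If $s\ge2$, then there is a non-empty linked set $P\subseteq U$ with $|P|\le s/2$ and $M(P)\le(r-1)c$. Moreover, either $|P|=1$, or some $x\in V$ satisfies $M(\{x\})\le c$.
\end{claim}

\begin{proof}
Put $L=t-1$, so that $0<L\le rc$. It suffices to obtain $M(P)\le L-L/r$. Let $x$ be a centroid of $T$. If $x\in U$, take $P=\{x\}$. Suppose that $x\in V$, and call the components of $T-x$ branches. If some branch has mass at least $L/r$, let $P$ consist of the neighbor of $x$ in that branch. The component of $T-P$ containing $x$ has mass at most $L-L/r$, and the others have mass at most $L/2$.

In the remaining case every branch has mass less than $L/r$, so $M(\{x\})\le c$. Collect branches one at a time until their total mass reaches $L/r$. This total is less than $2L/r$, so the remaining branches also have total mass at least $L/r$. One of the two groups of branches contains at most $s/2$ vertices of $U$. Let $P$ be the set of these vertices. It is linked through $x$, and $M(P)\le L-L/r$.
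\end{proof}

We turn to hypergraphs. Let $\h$ be an $r$-uniform hypergraph on $n$ vertices with no copy of $\T$. We write $e-y$ for $e\setminus\{y\}$ and $F+y$ for $F\cup\{y\}$. The following lemma sorts the hyperedges into two kinds by pruning the incidence graph. A similar division arises in the delta-system method~\cite{FF}, and bipartite graphs whose vertices are blocks also appear as the templates of~\cite{FJKMV}.

\begin{lemma}\label{prune}
There are sets $C(y)$ for the vertices $y$ and sets $C(F)$ for the $(r-1)$-sets $F$, each consisting of fewer than $rp$ vertices, such that all but $O(n^{r-2})$ hyperedges $e$ of $\h$ have one of the following properties.
\begin{itemize}
\item[(i)] The hyperedge $e$ is \emph{thin}: $y\in C(e-y)$ for every $y\in e$.
\item[(ii)] The hyperedge $e$ is \emph{centered} at some $z\in e$: $z\in C(y)$ for every $y\in e-z$.
\end{itemize}
\end{lemma}

\begin{proof}
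Let $G$ be the bipartite graph in which a vertex $y$ is joined to an $(r-1)$-set $F$ when $F+y$ is a hyperedge. Apply the following operations as long as possible.
\begin{itemize}
\item Delete a set $F$ with fewer than $p$ remaining neighbors, and let $C(F)$ be the set of these neighbors.
\item Delete a vertex $y$ that does not have $p$ pairwise disjoint remaining neighbors, and let $C(y)$ be the union of a maximal family of pairwise disjoint remaining neighbors.
\end{itemize}
If anything survived, we could embed $\T$ greedily, since fewer than $p$ vertices are in use before each step. So all of $G$ is deleted. By considering which of $y$ and $e-y$ was deleted first, we see that for every hyperedge $e$ and every $y\in e$,
\begin{equation}\label{arrow}
y\in C(e-y)\qquad\text{or}\qquad C(y)\cap(e-y)\ne\emptyset .
\end{equation}

An \emph{arrow} of $e$ is a pair $(S,z)$, where $S\subset e$ has size $1$ or $r-1$ and $z\in C(S)\cap(e\setminus S)$. We call $z$ its \emph{head}. Say that $e$ is \emph{irregular} if it has arrows $(S,z)$ and $(S',z')$ with $z\ne z'$ and $z\notin S'$. Such a hyperedge is determined by choosing, in this order, the $(r-2)$-set $e\setminus\{z,z'\}$, its subset $S'$, the vertex $z'\in C(S')$, the set $S\subseteq e-z$ and the vertex $z\in C(S)$. Hence there are $O(n^{r-2})$ irregular hyperedges.

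Let $e$ be neither irregular nor thin. By~\eqref{arrow} it has an arrow $(\{y\},z)$, and then all its heads lie in $\{y,z\}$. Choose $y'\in e\setminus\{y,z\}$. As $y'$ is not a head, \eqref{arrow} gives an arrow $(\{y'\},z')$. Any head other than $z'$ would have to equal $y'$, so $z$ is the only head. Now~\eqref{arrow} shows that $z\in C(y'')$ for every $y''\in e-z$.
\end{proof}

A thin hyperedge is determined, up to a bounded number of choices, by any $r-1$ of its vertices. Therefore
\begin{equation}\label{thin}
\text{a vertex lies in $O(n^{r-2})$ thin hyperedges, and a pair of vertices lies in $O(n^{r-3})$.}
\end{equation}
Fix $0<\eps<1$. From now on, implied constants and the rate of convergence in $o(\cdot)$ may depend on $\eps$.

\begin{definition}
A vertex $z\ne y$ is a \emph{hub} of $y$ if at least $\eps n^{r-2}$ hyperedges containing $y$ are centered at $z$. Let $Z(y)$ be the set of hubs of $y$. For an $(r-1)$-set $F$, put
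\[
Z(F)=\Big\{z\in\bigcap_{y\in F}Z(y): F+z \text{ is a hyperedge}\Big\},\qquad
Q(F)=\{y: F+y\text{ is a thin hyperedge}\}.
\]
We call $Q(F)$ the \emph{cluster} of $F$.
\end{definition}

Since $Z(y)\subseteq C(y)$ and $Q(F)\subseteq C(F)$, all these sets have fewer than $rp$ elements. If $z$ is a hub of some vertex, then $z\in C(y')$ for at least $\eps n$ vertices $y'$. So there are at most $rp/\eps$ hubs altogether.

A hyperedge $F+z$ centered at $z$ has $z\in Z(F)$ unless $z\in C(y)\setminus Z(y)$ for some $y\in F$. The latter happens for at most $rp\eps n^{r-1}$ hyperedges. Writing $D$ for the number of thin hyperedges, we obtain from Lemma~\ref{prune} that
\begin{equation}\label{count}
e(\h)\le\sum_F|Z(F)|+D+rp\eps n^{r-1}+O(n^{r-2}).
\end{equation}

\begin{definition}
Let $W$ be an independent set of $T$. An $(r-1)$-set $F$ is \emph{$W$-full} if $|Z(F)|\ge|W\cap V|$ and one of the following holds.
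\begin{itemize}
\item[(a)] $W\subseteq V$ and $|Q(F)|\ge b(W)$.
\item[(b)] For some non-empty linked set $P\subseteq W\cap U$, the cluster $Q(F)$ contains $b(W)$ vertices with at least $|W\setminus P|$ hubs each, and one of these vertices has at least $|W|$ hubs.
\end{itemize}
The set $F$ is \emph{exceptional} if $|Z(F)|\ge s$ or if $F$ is $W$-full for some $W$.
\end{definition}

\begin{lemma}\label{embed}
There are $o(n^{r-1})$ exceptional sets.
\end{lemma}

\begin{proof}
Suppose that $\Omega(n^{r-1})$ sets $F$ have $|Z(F)|\ge s$. The number of hubs is bounded, so $\Omega(n^{r-1})$ of these sets have the same $Z(F)$. By a theorem of Erd\H{o}s~\cite{Erdos}, every $k$-partite $k$-uniform hypergraph has Tur\'an number $o(n^k)$. Hence these sets contain a copy of $T(r-2,1)$. Adding a different vertex of $Z(F)$ to each of its $s$ blown-up vertices gives a copy of $\T$, a contradiction.

Now suppose that, for some $W$, there is a family $\F$ of $\Omega(n^{r-1})$ sets which are $W$-full. Put $N=b(W)$. For $F\in\F$, let $y_1(F),\dots,y_N(F)$ be distinct vertices of $Q(F)$ witnessing (a) or (b), where in case (b) the vertex $y_1(F)$ has at least $|W|$ hubs. By passing to a positive proportion of $\F$, we may assume that the sets $P$, $Z_0=Z(F)$ and $Z_i=Z(y_i(F))$ do not depend on $F$. In case (a), put $P=\emptyset$.

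Partition the vertices of $\h$ at random into $X_0,X_1,\dots,X_N$. Each $F\in\F$ satisfies
\begin{equation}\label{parts}
F\subseteq X_0\quad\text{and}\quad y_i(F)\in X_i\ \text{ for } 1\le i\le N
\end{equation}
with probability $(N+1)^{-(r-1+N)}$. So we may also assume that~\eqref{parts} holds throughout $\F$. We embed $\T$ in three steps.

\medskip\noindent\emph{Step 1: coloring the tree.}
We color the vertices of $(V\setminus W)\cup(W\cap U)$ with colors $1,\dots,N$. Root $T$ at a vertex of $P$, or anywhere if $P=\emptyset$, and proceed in order of distance from the root. A vertex of $W\cap U$ receives color $1$ if it is the root, and the color of its parent otherwise. A vertex of $V\setminus W$ whose parent is in $W$ receives the color of its parent; it is the first vertex of its component of $T-W$ to be colored. Any other vertex of $V\setminus W$ receives a color not yet used in its component of $T-W$, which is possible because $N=b(W)$.

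Call this coloring $\chi$. It is injective on the vertices of $V$ in each component of $T-W$. Each $u\in W\cap U$ has the same color as all its neighbors. Since $P$ is linked, all its vertices have color $1$.

\medskip\noindent\emph{Step 2: embedding $W$.}
We choose distinct hubs $z_w$ for $w\in W$. First choose $z_v\in Z_0$ for $v\in W\cap V$, then $z_u\in Z_{\chi(u)}$ for $u\in(W\cap U)\setminus P$, and finally $z_u\in Z_1$ for $u\in P$. The definition of $W$-fullness provides enough hubs at each stage. Map each $v\in W\cap V$ to $z_v$.

Next consider the vertices $u\in W\cap U$ in turn, using the averaging step familiar from dependent random choice. For each $F\in\F$, there are at least $\eps n^{r-2}$ sets $A$ of size $r-2$ such that
\begin{equation}\label{attach}
A\cup\{z_u,\,y_{\chi(u)}(F)\}\ \text{ is a hyperedge.}
\end{equation}
Only $O(n^{r-3})$ of these sets meet the chosen hubs or the sets chosen for earlier vertices. Hence some set $A$ avoiding all of them satisfies~\eqref{attach} for at least an $\eps/2$ proportion of $\F$. Map $u$ to $A+z_u$, and keep only these members of $\F$. When $W$ has been embedded, $\F$ still has $\Omega(n^{r-1})$ members.

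\medskip\noindent\emph{Step 3: embedding $T-W$.}
We embed the components one at a time. Before embedding a component $K$, discard every $F\in\F$ for which $F$ or $\{y_1(F),\dots,y_N(F)\}$ contains a vertex already in use. By~\eqref{thin}, this removes $O(n^{r-2})$ sets.

Then prune $\F$ as follows. Whenever, for some $i$ and some $y\in X_i$, the family $\{F\in\F: y_i(F)=y\}$ is non-empty but does not have $p$ pairwise disjoint members, discard this family. Its members all meet a set of fewer than $rp$ vertices, so by~\eqref{thin} there are $O(n^{r-3})$ of them. This happens at most once for each $y$. Thus $O(n^{r-2})$ sets are lost, and $\F$ still has $\Omega(n^{r-1})$ members.

Root $K$ anywhere and take any $F\in\F$. Map the root to $F$ if it is in $U$, and to $y_{\chi(v)}(F)$ if it is a vertex $v\in V$. Continue greedily. If $u\in U$ is mapped to $F'$, map each child $v$ of $u$ to $y_{\chi(v)}(F')$. If $v\in V$ is mapped to $y$, map each child of $v$ to a set $F'\in\F$ with $y_{\chi(v)}(F')=y$ that is disjoint from the sets chosen so far. Such a set exists because of the pruning. The images are pairwise disjoint by~\eqref{parts}, since $\chi$ is injective on the vertices of $V$ in $K$.

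\medskip
The edges of $T-W$ are mapped to thin hyperedges. An edge $uv$ with $v\in W$ is mapped to a hyperedge because $z_v\in Z(F)$ for all $F\in\F$. An edge $uv$ with $u\in W$ is mapped to a hyperedge by~\eqref{attach}, since $\chi(v)=\chi(u)$. So $\h$ contains $\T$, a contradiction.
\end{proof}

Lemma~\ref{embed} shows that a typical cluster is small if its vertices have many hubs. However, a set $F$ with many hubs may have a large cluster of vertices with few hubs, so it is not enough to share each thin hyperedge equally among its $r$ subsets of size $r-1$. We therefore rank the vertices by their number of hubs. If a thin hyperedge has a unique vertex of lowest rank, we charge it only to the $r-1$ subsets containing that vertex. Claims~\ref{steep} and~\ref{linked} show that these subsets can bear the extra charge.

\begin{proof}[Proof of Theorem~\ref{main}]
For the lower bound, let $(h,d)$ be $(0,t-1)$ or $(\sigma-1,\rho)$. In both cases $h<\sigma$, and $b(W)\ge d+1$ for every independent set $W$ with $|W|\le h$. Suppose that $\h(h,d)$ contains a copy of $\T$, and let $W$ be the set of vertices of $T$ whose images meet $Z$. Then $|W|\le h$, and $W$ is independent because no hyperedge has two vertices in $Z$. The only independent sets meeting all edges of $T$ are $U$ and $V$. So $T-W$ has an edge, and the corresponding hyperedge avoids $Z$. This is impossible if $d=0$.

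If $d\ge1$, take a component $K$ of $T-W$ with at least $d+1$ vertices of $V$. The image of a vertex $u\in U$ of $K$ meets $r-1$ clusters, and these lie in only one hyperedge of the packing. Thus all neighbors of $u$ in $K$ are mapped into the same cluster. As $K$ is connected, all its vertices in $V$ are mapped into one cluster of size $d$, a contradiction.

For the upper bound, let $\h$ be as above. We distribute the thin hyperedges among the $(r-1)$-sets so that each $F$ receives a charge $w(F)\le|Q(F)|$, the total charge is at least $D$, and
\begin{equation}\label{goal}
|Z(F)|+w(F)\le c\qquad\text{for every non-exceptional } F.
\end{equation}
Each exceptional set has $|Z(F)|+w(F)\le 2rp$. So~\eqref{count} and Lemma~\ref{embed} will give
\[
e(\h)\le c\binom{n}{r-1}+rp\eps n^{r-1}+o(n^{r-1}),
\]
which suffices because $\eps$ is arbitrary. In verifying~\eqref{goal} we write $h=|Z(F)|$, and we note that $h\le s-1$.

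Suppose first that $s=1$ or $t\le s$. Put $w(F)=|Q(F)|/r$, so that the total charge is $D$. If $s=1$, then $h=0$, and $|Q(F)|\le t-1$ because $F$ is not $\emptyset$-full. If $t\le s$, then $h\le t-1$ because $F$ is not $V$-full. Any set $W$ of $h$ vertices of $V$ has $b(W)\le t-h$. Hence $|Q(F)|\le t-h-1$, and $h+w(F)\le t-1\le c$. So~\eqref{goal} holds in both cases.

From now on, let $t>s\ge2$. Take $P$ from Claim~\ref{linked} and put $\theta=|P|$, so that $1\le\theta\le s-1$. Define the \emph{rank} of a vertex $y$ by
\[
\ell(y)=\begin{cases}0&\text{if }|Z(y)|<\theta,\\ \min\{|Z(y)|,\,s-1\}&\text{otherwise.}\end{cases}
\]
Let $\ell(F)$ be the smallest rank of a vertex of $F$, and put
\[
Y(F)=\{y\in Q(F):\ell(y)\ge\ell(F)\}.
\]
Call $F$ \emph{steep} if some $y\in Y(F)$ has $\ell(y)>\ell(F)$, and \emph{flat} otherwise. For each $y\in Y(F)$, the thin hyperedge $F+y$ gives $F$ the charge $\frac1{r-1}$ if $F$ is steep, and $\frac1r$ if $F$ is flat.

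Every thin hyperedge $e$ gives away at least $1$. Indeed, if the smallest rank in $e$ occurs at least twice, then $y\in Y(e-y)$ for all $y\in e$, and each of the $r$ sets $e-y$ receives at least $\frac1r$. If it occurs only at $y_0$, then for each $y\in e-y_0$ the set $e-y$ is steep and receives $\frac1{r-1}$.

Let $F$ be non-exceptional, and put $g=\ell(F)$ and $N=|Y(F)|$. To obtain~\eqref{goal}, we must show that
\[
N\le r(c-h)\ \text{ if $F$ is flat},\qquad N\le(r-1)(c-h)\ \text{ if $F$ is steep}.
\]
Every vertex of $F$ has at least $h$ hubs. Hence $h\le\theta-1$ if $g=0$, and $h\le g$ if $g\ge1$. In each case below we exhibit a set $W$ such that $F$ would be $W$-full if $N\ge b(W)$. It then follows from~\eqref{mass} that $N\le b(W)-1\le M(W)$.

\medskip\noindent\emph{Case 1: $h=0$.}
If $F$ is flat, take $W=\emptyset$ to get $N\le t-1\le rc$. If $F$ is steep, then some vertex of $Y(F)$ has positive rank, and so it has at least $\theta$ hubs. Take $W=P$. As $P$ is linked, condition (b) requires no hubs of the other vertices of $Y(F)$. Thus $N\le M(P)\le(r-1)c$.

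\medskip\noindent\emph{Case 2: $h\ge1$ and $g=0$.}
Here $\theta\ge h+1\ge2$, so Claim~\ref{linked} gives $x\in V$ with $M(\{x\})\le c$. Taking $W=\{x\}$, we get $N\le c$. Since $h\le\theta-1\le s/2-1\le c/2$, we have $N\le2(c-h)\le(r-1)(c-h)$.

\medskip\noindent\emph{Case 3: $1\le h\le g$ and $F$ is steep.}
Here $g\le s-2$. Every vertex of $Y(F)$ has at least $g$ hubs, and one of them has at least $g+1$. Take $W$ from Claim~\ref{steep}, so that $|W\cap V|\le1\le h$. If $W\subseteq V$, use condition (a). Otherwise use condition (b), with a single vertex of $W\cap U$ as the linked set. We get $N\le(r-1)(c-g)\le(r-1)(c-h)$.

\medskip\noindent\emph{Case 4: $1\le h\le g$ and $F$ is flat.}
Every vertex of $Y(F)$ has at least $h$ hubs. So, using (a) or (b) as in Case~3, we may take any independent set $W$ with $|W|\le h$. If $h\le s-2$, then $W=U_h$ and Claim~\ref{flat} give $N\le r(c-h)$. If $h=s-1$, take a set $W$ attaining the minimum in the definition of $\rho$. Then $N\le b(W)-1=\rho\le r(c-h)$.

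\medskip
This proves~\eqref{goal}, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first statement is the condition $c=\sigma-1$. For the path we have $s=k$ and $t=k+1$. The $k-1$ inner vertices in $V$ form an independent set $W$ with $b(W)=1$, so $\rho=0$. Finally, $t-1=k\le r(k-1)$.
\end{proof}

\end{document}
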